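# A Moment Recurrence for the Sparse Johnson–Lindenstrauss Transform

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Dasgupta, Kumar, and Sarlós showed that replicating the coordinates of a vector and hashing the copies with random signs preserves its length, with $\tilde O(1/\epsilon)$ non-zero entries per column. We give a one-page proof of their theorem, for the same matrix and with the same constants. The proof compares each moment of the error with the two preceding moments. The only tail bound it invokes is Markov's inequality. It also allows fewer copies and bounded independence, and after a change of a few lines it proves the sparser bound of Kane and Nelson.

## 1. INTRODUCTION

The Johnson–Lindenstrauss lemma [10] provides a random linear map into $k=O(\epsilon^{-2}\log(1/\delta))$ dimensions that preserves the length of a given vector to within $1\pm\epsilon$, except with probability $\delta$. Dasgupta, Kumar, and Sarlós [6] proved that the map can have as few as $c=O(\epsilon^{-1}\log(1/\delta)\log^2(k/\delta))$ non-zeros per column. Their map splits each coordinate into $c$ copies, as proposed by Weinberger et al. [14], and hashes the copies with random signs, as in Count Sketch [2].

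The analysis is harder than the construction, because the errors in different buckets are dependent. The proof in [6] bounds the mass of every bucket, estimates a truncated moment generating function for each, and combines these estimates by two monotonicity arguments and the FKG inequality.

**Our results.** We replace all of this with one inequality. Hash a unit vector whose entries have magnitude at most $1/\sqrt c$, and let $Z$ be the error in its squared length. We show that

$$\mathrm E[Z^{p+1}]\le 2p\,\big(A\,\mathrm E[Z^{p}]+B\,\mathrm E[Z^{p-1}]\big)$$

for $p\le 2n$, where $A=1/k+2n/c$ and $B=1/k+(2n/c)^2$.

The reason is that a random sign contributes to a moment only if it is repeated. Two factors of $Z^{p+1}$ that share a sign multiply, up to a small weight, either to a single factor of the same kind or to a sign-free quantity. These two cases give the two terms on the right. A short induction then bounds both tails of $Z$ at once. There is no truncation, no good event, no union bound over buckets, and no enumeration of graphs.

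**Implications for sparsity.** The proof needs only $c=O(\epsilon^{-1}\log^2(1/\delta))$. If different copies are hashed into disjoint blocks of rows, it needs only $c=O(\epsilon^{-1}\log(1/\delta))$. Both orders of magnitude were known [7, 12]. Our contribution is the proof.

**Related work.** The closest earlier proof, and the simplest we know for this matrix, is due to Kane and Nelson [11]. They apply the Hanson–Wright inequality [8] for a fixed hash function. They then prove separate high-probability bounds on the operator norm and the Frobenius norm of the resulting quadratic form, the latter by summing over multigraphs. This gives $c=O(\epsilon^{-1}\log(1/\delta)\log(k/\delta))$ under bounded independence, with $k=28\cdot64^2\epsilon^{-2}\log(1/\delta)$.

Braverman, Ostrovsky, and Rabani [1] bound the moments of $Z$ by counting Eulerian multigraphs. Dahlgaard, Knudsen, and Thorup [5] improve the value of $c$ in [6], with a larger constant in $k$; we compare only with their statement. Freksen, Kamma, and Larsen [7] determine the optimal order of $c$ by a sharper count of Eulerian multigraphs, and Jagadeesan [9] extends their trade-off to several non-zeros per column.

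The block construction, with its sparsity bound, is from Kane and Nelson [12]. Cohen, Jayram, and Nelson [4] give two simpler analyses of the result of [12], and Li [13] derives it from a vector form of Hanson–Wright. These concern different matrices from that of [6]. As noted in [7], the methods of [4] give trivial bounds for hashing with one non-zero per column.

Several of our ingredients are borrowed. Pairing repeated signs is the classical route to Khintchine's inequality, and the restriction to terms in which all indices occur evenly underlies [1, 7, 12]. Charging $1/k$ for a new index and $1/c$ for an old one comes from [11]. Bounding a moment in terms of lower moments of the same variable is familiar from Gaussian integration by parts and Stein's method [3]. The step we have not seen elsewhere is that merging just two factors closes a recurrence for the moments of $Z$ itself. This removes the need for both Hanson–Wright and graph counting.

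## 2. MAIN RESULTS

Throughout, $0<\epsilon\le1$, $0<\delta<1/3$, and $L=\ln(1/\delta)$. The number of rows is any integer

$$k\ge 12L/\epsilon^2 .$$

Choose a function $h:[d]\to[k]$ and signs $r_1,\dots,r_d\in\{\pm1\}$ uniformly and independently. The *hashing matrix* $H\in\mathbb R^{k\times d}$ has $r_j$ in position $(h(j),j)$ and zeros elsewhere.

For a positive integer $c$, let $P:\mathbb R^d\to\mathbb R^{cd}$ replace each coordinate $x_j$ by $c$ copies of $x_j/\sqrt c$. Let $H'$ be a hashing matrix with $cd$ columns, and put $\Phi=H'P$. Write $n_{\rm nz}(x)$ for the size of the support of $x$.

**Theorem 1** *Suppose $c\ge128L^2/\epsilon$. For each $x\in\mathbb R^d$, with probability at least $1-3\delta$,*

$$(1-\epsilon)\|x\|_2^2\le\|\Phi x\|_2^2\le(1+\epsilon)\|x\|_2^2. \tag{1}$$

*Moreover, $\Phi x$ can be computed in time $O(c\cdot n_{\rm nz}(x))$.*

As in [6], this reduces to a statement about hashing alone.

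**Theorem 2** *Let $c\ge128L^2/\epsilon$ be real, and let $x\in\mathbb R^d$ satisfy $\|x\|_\infty\le\|x\|_2/\sqrt c$. With probability at least $1-3\delta$,*

$$(1-\epsilon)\|x\|_2^2\le\|Hx\|_2^2\le(1+\epsilon)\|x\|_2^2 .$$

These statements contain Theorems 1 and 2 of [6], where the bound on $\|x\|_\infty$ is meant for unit vectors. That paper takes $k=12L/\epsilon^2$ and $c=\frac{16}{\epsilon}L\ln^2(k/\delta)$, rounded up where necessary, and allows failure probabilities $4\delta$ and $3\delta$, respectively. Since $k>e^2$, we have

$$\ln^2(k/\delta)\ge(L+2)^2\ge8L,$$

so their $c$ is at least $128L^2/\epsilon$. Reading their logarithms in base 2 only increases $k$ and $c$.

The same proof handles the block construction of Kane and Nelson [12]. Suppose that $c$ divides $k$, and split the rows into $c$ blocks of equal size. Define $\Phi_{\rm bl}$ like $\Phi$, except that the $b$th copy of each coordinate is hashed to a uniform row of the $b$th block.

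**Theorem 3** *Suppose that $c\ge12L/\epsilon$ and $c$ divides $k$. Then the conclusions of Theorem 1 hold for $\Phi_{\rm bl}$.*

## 3. PROOF OF THEOREM 2

### 3.1 Preliminaries

By scaling, assume $\|x\|_2=1$. By absorbing the sign of $x_j$ into $r_j$, assume $x_j\ge0$ for all $j$. For $i\ne j$, let $\eta_{ij}$ be the indicator of $h(i)=h(j)$, and put $W_{ij}=x_ix_jr_ir_j\eta_{ij}$. Summing over ordered pairs,

$$Z:=\|Hx\|_2^2-1=\sum_{i\ne j}W_{ij}.$$

Expanding $Z^p$ gives one *term* $T=W_{i_1j_1}\cdots W_{i_pj_p}$ for each list of $p$ such pairs. Call the term *even* if every index occurs an even number of times in its list. An even term is non-negative and has at most $p$ distinct indices. Any other term averages to zero over the signs, whatever $h$ is. In particular, every term has non-negative expectation.

### 3.2 Notation

Set

$$n=\lfloor L\rfloor\ge1,\qquad A=\frac1k+\frac{2n}{c},\qquad B=\frac1k+\Big(\frac{2n}{c}\Big)^2,\qquad \lambda=2\Big(\frac A\epsilon+\frac B{\epsilon^2}\Big).$$

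Our hypotheses give $\frac1{k\epsilon}\le\frac1{k\epsilon^2}\le\frac1{12n}$ and $\frac{2n}{c\epsilon}\le\frac1{64n}$. Therefore

$$\lambda n\le\frac13+\frac1{32}+\frac1{2048}<0.366<\frac1e. \tag{2}$$

### 3.3 Proof details

Lemma 4 bounds the cost of one extra collision, and Lemma 5 turns this bound into the recurrence. We then solve the recurrence.

**Lemma 4** *Let $T$ be a term with at most $2n$ factors. Then*

$$\sum_{i:\,i\ne j}x_i^2\,\mathrm E[\eta_{ij}T]\le A\,\mathrm E[T]\quad\text{for each } j, \tag{3}$$

$$\sum_{i,j:\,i\ne j}x_i^2x_j^2\,\mathrm E[\eta_{ij}T]\le B\,\mathrm E[T]. \tag{4}$$

PROOF. If $T$ is not even, all these expectations vanish. Otherwise $T\ge0$, and its set of indices $I$ satisfies $\sum_{i\in I}x_i^2\le2n/c$.

If $i\notin I$, then $h(i)$ is independent of the pair $(T,h(j))$, so $\mathrm E[\eta_{ij}T]=\mathrm E[T]/k$. The same holds if $j\notin I$. If both indices lie in $I$, we use $\eta_{ij}\le1$. Thus

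$$\mathrm E[\eta_{ij}T]\le\Big(\frac1k+\mathbf 1_{i\in I}\mathbf 1_{j\in I}\Big)\mathrm E[T].$$

Summing with weights $x_i^2$ gives (3), and summing with weights $x_i^2x_j^2$ gives (4). □

**Lemma 5** *For $1\le p\le2n$,*

$$\mathrm E[Z^{p+1}]\le2p\,\big(A\,\mathrm E[Z^p]+B\,\mathrm E[Z^{p-1}]\big).$$

PROOF. In an even term of $Z^{p+1}$, the first index of the first factor must recur in one of the $2p$ index positions of the other factors. For each such position, add up the expectations of all terms in which it recurs there. The $2p$ sums are equal, because the factors commute and $W_{ij}=W_{ji}$. As all terms have non-negative expectation,

$$\mathrm E[Z^{p+1}]\le2p\sum_i\ \sum_{j,l\ne i}\mathrm E\big[W_{ij}W_{il}Z^{p-1}\big]. \tag{5}$$

Since $r_i^2=1$ and sharing a bucket is transitive, the first two factors merge:

$$W_{ij}W_{il}=\begin{cases}x_i^2\,\eta_{ij}\,W_{jl}&\text{if } l\ne j,\\[2pt] x_i^2x_j^2\,\eta_{ij}&\text{if } l=j.\end{cases}$$

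For fixed $j\ne l$, apply (3) to each term of $W_{jl}Z^{p-1}$. (The summand $i=l$, which is absent from (5), is non-negative.) The part of the sum in (5) with $l\ne j$ is then at most

$$A\sum_{j\ne l}\mathrm E[W_{jl}Z^{p-1}]=A\,\mathrm E[Z^p].$$

Applying (4) to each term of $Z^{p-1}$ shows that the part with $l=j$ is at most $B\,\mathrm E[Z^{p-1}]$. □

PROOF (**of Theorem 2**). Let $m_p=\mathrm E[Z^p]/\epsilon^p\ge0$, so that $m_0=1$ and $m_1=0$. By Lemma 5,

$$m_{p+1}\le\lambda p\,\max(m_p,m_{p-1})\qquad(1\le p\le2n),$$

and $\lambda p\le1$ in this range by (2). We claim that

$$u_q:=\max(m_{2q},m_{2q+1})\le(\lambda q)^q\qquad(1\le q\le n).$$

For $q=1$, we have $m_2\le\lambda$ and $m_3\le2\lambda m_2\le\lambda$. For $q\ge2$, we have $m_{2q}\le\lambda(2q-1)u_{q-1}\le u_{q-1}$, and hence $m_{2q+1}\le2\lambda q\,u_{q-1}$. By induction,

$$u_q\le2\lambda q\,\big(\lambda(q-1)\big)^{q-1}\le(\lambda q)^q,$$

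where the last step uses $(1+\frac1{q-1})^{q-1}\ge2$. This proves the claim. Markov's inequality and (2) now give

$$\Pr[|Z|>\epsilon]\le m_{2n}\le(\lambda n)^n\le e^{-n}\le e^{1-L}<3\delta.\qquad\square$$

PROOF (**of Theorem 1**). The vector $y=Px$ has $\|y\|_2=\|x\|_2$ and $\|y\|_\infty\le\|y\|_2/\sqrt c$. Applying Theorem 2 to $H'$ and $y$ gives (1). To compute $\Phi x$, make $c$ signed additions for each non-zero coordinate of $x$. □

## 4. PROOF OF THEOREM 3

The distribution of $h$ and the bound on $\|x\|_\infty$ entered Section 3 only through (3) and (4). The values of $A$ and $B$ mattered only through $\lambda n\le1/e$. It therefore suffices to check these three inequalities for block hashing of the non-negative unit vector $y=Px$. We take

$$A=\frac1c,\qquad B=\frac1k+\frac{2n}{c^2}.$$

Divide the indices of $y$ into $c$ groups, the $b$th group consisting of the $b$th copies. Each group has squared norm $1/c$, and only indices in the same group can collide. As before, we may assume that $T$ is even, so that $T\ge0$.

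For every $j$ and every outcome of the hashing, $\sum_{i:\,i\ne j}y_i^2\eta_{ij}\le1/c$. This gives (3).

For (4), the indices of $T$ meet at most $2n$ groups, and each of these groups contributes at most $c^{-2}\,\mathrm E[T]$. Two distinct indices in any other group collide with probability $c/k$, independently of $T$. Those groups together contribute at most

$$c\cdot\frac1{c^2}\cdot\frac ck\,\mathrm E[T]=\frac1k\,\mathrm E[T].$$

Finally, $c\ge12n/\epsilon$ and $k\ge12n/\epsilon^2$ give

$$\lambda n\le2\Big(\frac1{12}+\frac1{12}+\frac2{144}\Big)=\frac{13}{36}<\frac1e .$$

The running time is as in Theorem 1. □

## 5. DISCUSSIONS

The tail bound uses only $\mathrm E[Z^{2n}]$, and each term of $Z^{2n}$ involves at most $4n$ columns of the hashing matrix. All three theorems therefore remain true if these columns keep their individual distributions but are only $4\lfloor\ln(1/\delta)\rfloor$-wise independent. Whether bounded independence suffices was asked in [6] and answered in [11].

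As $c\to\infty$, Lemma 5 becomes

$$\mathrm E[Z^{p+1}]\le\frac{2p}{k}\big(\mathrm E[Z^p]+\mathrm E[Z^{p-1}]\big).$$

With equality, this is the recurrence for the central moments of $\chi^2_k/k$, the squared length of a unit vector after a dense Gaussian projection. This explains why so short an argument can keep the constant 12.

The value of $c$ in Theorem 2 is not optimal for small $\epsilon$: the bound of [7] is smaller by a factor of up to order $\log^2(1/\epsilon)$ when $k=\Theta(L/\epsilon^2)$. Inequality (5) overcounts terms in which an index occurs many times, and we leave open whether a refinement of it recovers that factor. The Hadamard preconditioner, the lower bounds, and the $\ell_1$ embedding in [6] are separate results, which we have not revisited.
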